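\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\cd}{cd}

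\begin{document}

\title[The Bloch--Kato property and relations]
{The Bloch--Kato property and the relations of Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relations of a maximal pro-$p$ Galois group carry two natural
filtrations, and the Bloch--Kato conjecture forces them to agree up to
the third degree. For every $n\ge4$ we construct a prime $p$ and a
field, without primitive $p$-th roots of unity, whose maximal pro-$p$
Galois group has the Bloch--Kato property and satisfies Hilbert 90,
and for which the filtrations first differ in degree $n$. We also
identify the obstruction to their agreement. It vanishes in all
degrees for $\Gal(\Q(2)/\Q)$, and for every finitely generated maximal
pro-$p$ Galois group of a field containing a primitive $p$-th root of
unity.
\end{abstract}

\maketitle

\parskip=6pt plus 2pt minus 2pt

\section{Introduction}\label{S1}

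Let $p$ be a prime, let $F(p)$ be the maximal $p$-extension of a field
$F$, and put $G_F(p)=\Gal(F(p)/F)$. Cohomology is taken with
coefficients in $\F_p$ unless others are shown. Suppose for the moment
that $F$ contains a primitive $p$-th root of unity $\zeta_p$. The
Bloch--Kato conjecture, proved by Rost and Voevodsky \cite{voe},
identifies $H^*(G_F(p))$ with the Milnor ring $k_*F$ modulo $p$. In
particular this algebra is \emph{quadratic}: it is generated in degree
one and its relations are generated in degree two. A pro-$p$-group is
called \emph{Bloch--Kato} if all its closed subgroups have quadratic
cohomology \cite{qua}. Kummer theory gives a second property. A
pro-$p$-group $G$ satisfies \emph{formal Hilbert 90} if there is a
character $\theta\colon G\to 1+p\Z_p$ such that
$H^1(H,\Z/p^r(\theta))\to H^1(H)$ is onto for all open subgroups $H$
and all $r\ge1$.

Karagueuzian, Labute and Min\'a\v{c} \cite{klm} asked what the
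Bloch--Kato conjecture means for the relations of the group itself.
Let $G=S/R$ be a minimal presentation of a pro-$p$-group, with $S$
free. Put $S^{(1)}=S$, $R^{(1,S)}=R$ and
\[
S^{(n+1)}=(S^{(n)})^p[S^{(n)},S],\qquad
R^{(n+1,S)}=(R^{(n,S)})^p[R^{(n,S)},S].
\]
Then $R^{(n,S)}\subset R\cap S^{(n+1)}$, and we set
\[
D_n(G)=(R\cap S^{(n+1)})/R^{(n,S)}.
\]
All $D_n(G)$ vanish if and only if the graded Lie algebra of the lower
$p$-central series of $G$ is defined by its relations of degree two
\cite[Section~4]{klm}. We then call $G$ \emph{quadratically defined},
whatever its rank.

For $G=G_F(p)$ with $\zeta_p\in F$, it is shown in \cite{klm} that
$D_2(G)=D_3(G)=0$, using the Bloch--Kato conjecture in degrees two and
three. Three questions are left there. Under which condition on a
maximal pro-$p$ Galois group do all $D_n(G)$ vanish? What are these
groups in general? Is $\Gal(\Q(2)/\Q)$ quadratically defined?

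One might expect the Bloch--Kato conjecture in degree $n$ to give
$D_n(G)=0$. Our main result shows that this pattern stops at $n=3$,
even for Galois groups, and that the first failure can occur in any
later degree.

\begin{theorem}\label{T1}
Let $n\ge4$ and let $p$ be a prime with $p\equiv1\pmod{n-1}$. There is
an algebraic extension $K$ of $\Q(t)$ such that $G=G_K(p)$ has the
following properties.
\begin{enumerate}[\rm(1)]
\item $G$ is a Bloch--Kato group of cohomological dimension $2$, it
satisfies formal Hilbert 90, and $H^*(G)=H^*(K)$.
\item $R^{(i,S)}=R\cap S^{(i+1)}$ for all $i<n$.
\item $(R\cap S^{(n+1)})/R^{(n,S)}\cong\F_p^{\mathbb N}$.
\item The algebra $A=H^*(K)$ is not Koszul. More precisely,
$\Tor^A_{i,j}(\F_p,\F_p)$ vanishes for $i<j<n$ and does not vanish for
$(i,j)=(n-1,n)$.
\end{enumerate}
\end{theorem}

The fields are explicit. Let $\kappa$ be the separable closure of
$\F_p(t)$. Let $K_0$ be the fraction field of the strict henselization
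of $\Z[t]_{(p)}$, so that $K_0$ has residue field $\kappa$. Then $K$
is the field between $K_0$ and $K_0(\zeta_p)$ with
$[K_0(\zeta_p):K]=n-1$.

{\bf Example A.} For $p=7$ and $K=K_0(\sqrt{-7})$ the two filtrations
differ in degree $4$, the first degree not covered by \cite{klm}.

{\bf Example B.} For $p\ge5$ and $K=K_0$, both $H^1(G)$ and $H^2(G)$
are copies of $\kappa$, and the cup product is the Wronskian
$ab'-a'b$. The two filtrations first differ in degree $p$.

Our second result says what replaces quadraticity in higher degrees.
For a connected graded algebra $A$, let $C_r\subset A_1^{\otimes r}$
be the space of tensors killed by the multiplication of any two
adjacent factors. Let $\cH_n(A)$ be the middle homology of
\[
C_{n-1}\otimes A_1\longrightarrow C_{n-2}\otimes A_2
\longrightarrow C_{n-3}\otimes A_3 ,
\]
where each map multiplies the last two factors. The groups $\cH_2(A)$
and $\cH_3(A)$ vanish when $A$ is quadratic, and all $\cH_n(A)$ vanish
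when $A$ is Koszul.

\begin{theorem}\label{T2}
Let $G$ be a pro-$p$-group, let $A=H^*(G)$, and let $n\ge2$. Assume
that $\cH_i(A)=0$ for $2\le i<n$.
\begin{enumerate}[\rm(a)]
\item We have $D_i(G)=0$ for $i<n$, and $D_n(G)$ is a subquotient of
the Pontryagin dual $\cH_n(A)^\vee$.
\item If moreover $p$ is odd, $\cd G\le2$ and $G$ satisfies formal
Hilbert 90, then $D_n(G)\cong\cH_n(A)^\vee$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C3}
Let $F$ be a field containing $\zeta_p$. If $F$ is algebraic over a
global field, or if $G_F(p)$ is finitely generated, then $G_F(p)$ is
quadratically defined. In particular $\Gal(\Q(2)/\Q)$ is quadratically
defined.
\end{corollary}

We stress one limitation. The fields of Theorem~\ref{T1} do not
contain $\zeta_p$, and we do not decide whether $G_F(p)$ is
quadratically defined for every $F$ that does. By Theorem~\ref{T2}
this would follow from Positselski's conjecture \cite{pos2} that
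$k_*F$ is Koszul for all such $F$. Theorem~\ref{T1} shows that neither
statement can be deduced from the Bloch--Kato property and formal
Hilbert 90.

Koszul algebras entered Galois cohomology with the work of Positselski
and Vishik \cite{pv}, who related them to the augmentation filtration
of $\F_p[[G]]$. The analogue of the question of \cite{klm} for the
Zassenhaus filtration is studied in \cite{mpqt}. The proof of
Theorem~\ref{T2} follows the method of Labute for mild groups
\cite{lab,lm}. Corollary~\ref{C3} rests on the Koszulity theorems of
\cite{pos2,mpqt} and on Pstr\k{a}gowski's proof \cite{pst} of the
Elementary Type Conjecture. Global fields were already treated in
\cite{klm}, except for number fields with a real place when $p=2$. For
another property recently shown not to follow from formal Hilbert 90,
namely Massey vanishing, see \cite{mtt}.

Section~\ref{S2} collects facts on graded algebras and on symbols. In
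Section~\ref{S3} we prove Theorem~\ref{T1}, granting Theorem~\ref{T2}.
The latter is proved independently in Section~\ref{S4}, together with
Corollary~\ref{C3}.

\section{Preliminaries}\label{S2}

Subgroups and subspaces of profinite objects are closed, maps between
them are continuous, and their tensor products are completed. We write
$X^\vee$ for the dual of $X$. Our reference for profinite groups is
\cite{nsw}.

Let $A$ be a connected graded algebra over a field $\kk$. Write
$\Tor_{i,j}^A$ for the part of weight $j$ of $\Tor_i^A(\kk,\kk)$. The
algebra is \emph{Koszul} if $\Tor^A_{i,j}=0$ for all $i<j$. With
$C_0=\kk$ and $C_1=A_1$, the \emph{Koszul complex} of weight $r\ge1$
is
\[
0\to C_r\to C_{r-1}\otimes A_1\to C_{r-2}\otimes A_2\to\cdots\to A_r\to0 .
\]
It is exact at its first two terms, and its homology at the third is
$\cH_r(A)$. The dual algebra $U=\bigoplus C_r^\vee$ is the quotient of
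the tensor algebra on $A_1^\vee$ by the ideal generated by the image
of $A_2^\vee$. The next lemma is standard (see \cite{pp}).

\begin{lemma}\label{L2.1}
Suppose that $\Tor^A_{i,j}=0$ for $i<j<r$. Then for $q\ge2$ the
homology of the Koszul complex at $C_{r-q}\otimes A_q$ is
$\Tor^A_{r-q+1,r}$.

Consequently, if $A_q=0$ for $q\ge3$, then $\Tor^A_{i,j}=0$ for
$i<j<r$ if and only if $\cH_j(A)=0$ for $2\le j<r$, and in that case
$\cH_r(A)\cong\Tor^A_{r-1,r}$.
\end{lemma}

\begin{proof}
The bar resolution $\bigoplus_iA_+^{\otimes i}\otimes A$ is exact in
weight $r$. Its quotient by the subcomplex
$\bigoplus_iA_+^{\otimes i}\otimes A_+$ computes $\Tor^A$. Filter the
subcomplex by the degree of the last factor. By the hypothesis it has,
in weight $r$, the homology of $C_{r-1}\otimes A_1\to\cdots\to A_r$,
with $C_{r-q}\otimes A_q$ in homological degree $r-q$. This gives the
first assertion. The second follows by induction on $r$.
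\end{proof}

We shall need to change the ground field. Results of this type appear
in \cite{pos1}.

\begin{lemma}\label{L2.2}
Let $W$ be a connected graded algebra over a field $\kk$ of
characteristic $p$, and let $A$ be the $\F_p$-algebra
$\F_p\oplus W_+$. If $\Tor^W_{i,j}=0$ for $i<j<r$, then
$\Tor^A_{i,j}\cong\Tor^W_{i,j}$ for $i<j\le r$.
\end{lemma}

\begin{proof}
Let $B(A)$ and $B(W)$ be the parts of positive weight of the reduced
bar complexes, and let $J=\Ker(\kk\otimes_{\F_p}\kk\to\kk)$. In $B(A)$
write each sign $\otimes_{\F_p}$ as
$\otimes_\kk(\kk\otimes_{\F_p}\kk)\otimes_\kk$, and filter by the
number of these middle factors which lie in $J$. The differential
respects the filtration. The graded pieces are $B(W)$ and the
complexes
\[
B(W)\otimes_\kk J\otimes_\kk B(W)\otimes_\kk\cdots\otimes_\kk J\otimes_\kk B(W)
\]
with at least two factors $B(W)$. In weight $j\le r$ each of these
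factors has weight less than $r$. By the K\"unneth formula, the kernel
of $B(A)\to B(W)$ therefore has homology only in degree $j$. The long
exact sequence finishes the proof.
\end{proof}

For the rest of this section $p$ is odd. Let $L$ be a complete
discretely valued field of characteristic $0$ containing $\zeta_p$.
Assume that its residue field $\lambda$ is separably closed of
characteristic $p$, with $[\lambda:\lambda^p]=p$. Let $v$ be the
normalized valuation, and put $e=v(p)$ and $e'=pe/(p-1)$. Choose a
uniformizer $\varpi$ and a unit $t$ whose residue is not a $p$-th
power. For $j\ge1$ let $\Fil^jk_qL$ be generated by the symbols whose
first entry lies in $1+\varpi^j\cO_L$, and let $\Fil^0k_qL=k_qL$.

Bloch and Kato \cite[Sections 4 and 5]{bk} proved that
$k_qL\cong H^q(L,\mu_p^{\otimes q})$, and they described the graded
pieces by differential forms over $\lambda$. Here
$\Omega^1_\lambda=\lambda\,dt/t$ and $\Omega^2_\lambda=0$, so their
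description gives the following.
\begin{enumerate}[\rm(F1)]
\item We have $k_qL=0$ for $q\ge3$, and
$1+\varpi^{e'}\cO_L\subset L^{*p}$.
\item For $0<j<e'$ the group $\gr^jk_2L$ is generated by the symbols
$\{1+a\varpi^j,t\}$ and $\{1+a\varpi^j,\varpi\}$ with $a\in\cO_L$.
\item If $0<j<e'$ and $p\nmid j$, then $\bar a\mapsto\{1+a\varpi^j\}$
and $\bar a\mapsto\{1+a\varpi^j,t\}$ are isomorphisms of $\lambda$
onto $\gr^jk_1L$ and $\gr^jk_2L$.
\end{enumerate}

The Artin--Hasse series
$E(X)=\exp(\sum_{i\ge0}X^{p^i}/p^i)\in\Z_p[[X]]$ satisfies
\[
E(X)=\prod_{p\nmid a}(1-X^a)^{-\mu(a)/a},\qquad
1-X=\prod_{p\nmid a}E(X^a)^{-1/a}.
\]
It also satisfies $E(X^p)=E(X)^p\exp(-pX)$, and $E(\xi X)=E(X)^\xi$
when $\xi^{p-1}=1$. The following formula goes back to Kneser
\cite{kne}. We include a proof because we need it exactly, and not
only to leading order.

\begin{lemma}\label{L2.3}
Let $x,y\in L^*$ have positive valuation. In $k_2L$ we have
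$\{E(x),x\}=0$ and
\[
\{E(x),E(y)\}=\sum_{l\ge0}\{E(xy^{p^l}),y\}+\sum_{l\ge1}\{x,E(x^{p^l}y)\}.
\]
\end{lemma}

\begin{proof}
All sums below are finite by (F1). The first assertion follows from
the product formula for $E$ and the Steinberg relation.

Consider formal monomials $u=x^ay^b\ne1$ with $a,b\ge0$. Let
$\delta(u,w)\in\F_p$ be the determinant of the exponent vectors of $u$
and $w$. Suppose that the exponent vector of $u$ is nonzero modulo
$p$. The symbol $\{E(u),w\}$ is linear in the exponent vector of $w$
and vanishes for $w=u$. Hence it equals $\delta(u,w)\Phi(u)$ for a
unique $\Phi(u)\in k_2L$. For the remaining $u$ put $\Phi(u)=0$. We
claim that
\begin{equation}\label{E2.1}
\{1-u,1-w\}=\delta(u,w)\sum_{i,j\ge1}\Phi(u^iw^j)
\qquad\text{if }\delta(u,w)\ne0 .
\end{equation}
Both sides vanish when $v(uw)\ge2e'$, and we use descending induction
on $v(uw)$. The Steinberg relation for $(1-u)/(1-uw)$ reads
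\[
\{1-u,1-w\}=\{1-u,1-uw\}+\{1-uw,1-w\}+\{1-uw,u\}.
\]
By induction the first two terms give the parts $i>j$ and $i<j$ of
\eqref{E2.1}. The third term equals
\[
-\sum_{p\nmid i}i^{-1}\{E(u^iw^i),u\}=\delta(u,w)\sum_{i\ge1}\Phi(u^iw^i),
\]
which is the part $i=j$. This proves \eqref{E2.1}.

Now expand $E(x)$ and $E(y)$ as products and apply \eqref{E2.1}.
M\"obius inversion gives
$\{E(x),E(y)\}=\sum_{a,b\ge0}\Phi(x^{p^a}y^{p^b})$. The terms with
$a,b\ge1$ vanish, and the others are those of the lemma.
\end{proof}

\section{The proof of Theorem~\ref{T1}}\label{S3}

The proof consists of five lemmas. The first two show that $G$ is a
Bloch--Kato group. The third describes $H^*(G)$ by differential forms,
and the last two compute $\cH_r(H^*(G))$ for $r\le n$.

Put $m=n-1$. Thus $m\ge3$, $m\mid p-1$ and $p\ge5$. Let $K_0\subset K$
be as in the introduction. Completion does not change their absolute
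Galois groups, so we replace both fields by their completions.

Let $K'$ be a finite extension of $K$ inside $K(p)$, and put
$L=K'(\zeta_p)$. The residue field of $L$ is finite and purely
inseparable over $\kappa$, so $L$ is a field of the kind considered in
Section~\ref{S2}. The extension $L/K'$ is totally and tamely ramified,
with cyclic group $\Delta$ of order $m$. Choose $t\in K'$, and choose
$\varpi$ with $\varpi^m\in K'$.

Let $\omega\colon\Delta\to\Z_p^*$ be the Teichm\"uller character,
which gives the action on $\mu_p$. The integer $v(1-\zeta_p)$ is the
ramification index of $L/K_0(\zeta_p)$, so it is a power of $p$. Hence
it is congruent to $1$ modulo $m$, and so is $e'=p\,v(1-\zeta_p)$.
Since $\sigma(1-\zeta_p)/(1-\zeta_p)\equiv\omega(\sigma)$ modulo
$\varpi$, it follows that $\sigma\varpi=\omega(\sigma)\varpi$ for
$\sigma\in\Delta$. Therefore $\Delta$ acts on $\gr^jk_qL$ through
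$\omega^j$.

Put $A=H^*(K')$. Restriction to $L$ identifies $A_q$ with the
$\omega^q$-eigenspace of $k_qL$, compatibly with products. So $A_q=0$
for $q\ge3$, and for $q=1,2$ we have
\[
\gr^jA_q=\begin{cases}
\gr^jk_qL&\text{if }j\equiv q\pmod m,\\
0&\text{otherwise.}
\end{cases}
\]
As $m\ge3$, the value $j=0$ does not occur. (For the group $H^1(K_0)$
compare \cite{kur}.)

We call an element $x=c^p\varpi^jt^i$ with $c\in\cO_{K'}^*$ and
$i,j\in\Z$ a \emph{monomial}. Its exponent $[x]=(j,i)\in\F_p^2$ is
well defined, and we call $x$ \emph{regular} if $[x]\ne0$. If
$[y]=(j',i')$, put $\delta(x,y)=ji'-j'i$. Note that for regular $x$
there is at most one $i$ modulo $p$ with $\delta(\varpi t^i,x)=0$.

Let $x$ be a monomial of positive valuation. If $x$ is regular, then
by Lemma~\ref{L2.3} there is a unique
$\langle x\rangle\in\Fil^{v(x)}k_2L$ such that
\[
\{E(x),y\}=\delta(x,y)\langle x\rangle\qquad\text{for all monomials }y.
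\]
If $x$ is not regular, put $\langle x\rangle=0$. In that case $x=z^p$
with $z\in L$, and $E(x)\equiv\exp(-pz)$ modulo $L^{*p}$. So
\[
\{E(x)\}\in\Fil^{e+v(x)/p}k_1L\subset\Fil^{v(x)+1}k_1L .
\]
In both cases $\{E(x)\}$ and $\langle x\rangle$ lie in the
$\omega^{v(x)}$-eigenspace. Since $\lambda=\sum_i\lambda^pt^i$, the
elements $\{E(x)\}$ with $v(x)=j$ generate $\gr^jk_1L$. By (F2) the
elements $\langle x\rangle$ with $v(x)=j$ generate $\gr^jk_2L$.

For monomials $x,y$ of positive valuation, Lemma~\ref{L2.3} gives
\begin{equation}\label{E3.1}
\{E(x),E(y)\}\equiv\delta(x,y)\langle xy\rangle\pmod{\Fil^{v(xy)+1}}.
\end{equation}
If $\delta(x,y)\ne0$, it gives the exact formula
\begin{equation}\label{E3.2}
\{E(x),E(y)\}=\delta(x,y)\Big(\langle xy\rangle+
\sum_{l\ge1}\big(\langle x^{p^l}y\rangle+\langle xy^{p^l}\rangle\big)\Big).
\end{equation}
If $x$ and $y$ are regular and $xy$ is not, it gives
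\begin{equation}\label{E3.3}
\{E(x),E(y)\}=\{E(xy),y\}\in\Fil^{e+v(xy)/p}.
\end{equation}

\begin{lemma}\label{L3.1}
The algebra $A=H^*(K')$ is quadratic.
\end{lemma}

\begin{proof}
Let $w$ be a regular monomial with $v(w)>0$ and $v(w)\equiv2\pmod m$.
Choose $x=\varpi t^i$ with $\delta(x,w)\ne0$. By \eqref{E3.1} the
product $\{E(x),E(w/x)\}$ is a nonzero multiple of $\langle w\rangle$
modulo higher filtration. Hence $A_2=A_1\cdot A_1$.

Let $Q$ be the quotient of $A_1\otimes A_2$ by the span of the
elements $a\otimes ab$ with $a,b\in A_1$. It maps onto the part of
degree three of the algebra defined by the quadratic relations of $A$.
So it suffices to prove that $Q=0$. In $Q$ we have
$a\otimes bc=-b\otimes ac$. Give $Q$ the filtration induced by the
tensor product filtration. It is finite, so we must show that
$\gr^sQ=0$ for every $s\equiv3\pmod m$.

The space $\gr^sQ$ is spanned by the classes $\gamma_w(x)$ of
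$\{E(x)\}\otimes\langle w/x\rangle$. Here $w$ and $x$ are monomials
with $v(w)=s$, $1\le v(x)\le s-2$ and $v(x)\equiv1\pmod m$. Such a
class is zero unless $x$ and $w/x$ are regular. If $w=xyz$, and the
three factors have positive valuations congruent to $1$ modulo $m$,
then \eqref{E3.1} gives
\begin{equation}\label{E3.4}
\delta(y,z)\,\gamma_w(x)=-\delta(x,z)\,\gamma_w(y).
\end{equation}

\emph{Case 1: $w$ is regular.} Let $w/x$ be regular. Choose
$y=\varpi t^i$ with $\delta(y,w)\ne0$ and $\delta(y,w/x)\ne0$. Applied
to $w=y\cdot y\cdot(w/y^2)$, relation \eqref{E3.4} gives
$\gamma_w(y)=0$. Applied to $w=x\cdot y\cdot(w/xy)$, it then gives
$\gamma_w(x)=0$.

\emph{Case 2: $w$ is not regular.} Now \eqref{E3.4} says that
$\gamma_w(x)=\gamma_w(y)$ whenever $y=\varpi t^i$ and
$\delta(x,y)\ne0$. One such $y$ serves for any two regular monomials.
So $\gamma_w(x)$ has the same value for all regular $x$, and it is
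enough to find one regular $x$ for which it vanishes.

We have $s\ne e'$, since $3\not\equiv1\pmod m$. If $s>e'$, then
$\gamma_w(\varpi)=0$ by (F1). Assume therefore that $s<e'$. The
integer $s/p$ is positive and congruent to $3$ modulo $m$, so
$s\ge3p$. Put
\[
x=\varpi^pt,\qquad h=w/(\varpi^px),\qquad y=\varpi h/x .
\]
Their valuations $p$, $s-2p$ and $s-3p+1$ are positive and congruent
to $1$ modulo $m$. Their exponents are $(0,1)$, $(0,-1)$ and $(1,-2)$.
Thus $\delta(\varpi,h)=\delta(x,y)=-1$ and $\varpi h=xy$. Apply
\eqref{E3.2} to both pairs. The leading terms cancel, and as $v(x)$
and $v(h)$ exceed $1$ we obtain
\[
\{E(\varpi),E(h)\}-\{E(x),E(y)\}\equiv
-\langle\varpi^ph\rangle+\langle xy^p\rangle\pmod{\Fil^{s-p+1}}.
\]
Tensor this congruence on the left with $\{E(x)\}$ and pass to $Q$. We
examine the four terms.

The first becomes $-\{E(\varpi)\}\otimes\{E(x),E(h)\}$. By
\eqref{E3.3} it has filtration at least $e+s/p$, which exceeds $s$
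because $s<e'$. The second is zero by the definition of $Q$. The last
has filtration at least $s+(p-1)(v(y)-1)$. If $v(y)=1$, its class in
$\gr^sQ$ is $\gamma_{x^2y^p}(x)$, and this vanishes by Case~1. The
third has class $-\gamma_w(x)$. Hence $\gamma_w(x)=0$.
\end{proof}

\begin{lemma}\label{L3.2}
The group $G=G_K(p)$ is Bloch--Kato, satisfies formal Hilbert 90, and
has cohomological dimension $2$. Moreover $H^*(G)=H^*(K)$.
\end{lemma}

\begin{proof}
The algebra $H^*(K(p))$ is the direct limit of the algebras $H^*(K')$,
so it is generated in degree one by Lemma~\ref{L3.1}. Since
$H^1(K(p))=0$, it vanishes in positive degrees. The Hochschild--Serre
spectral sequence now gives $H^*(\Gal(K(p)/K'))=H^*(K')$ for every
$K'$. So all open subgroups of $G$ have quadratic cohomology. By
passage to direct limits, so do all closed subgroups. Also $H^3(G)=0$,
and $H^2(G)\ne0$ by (F3).

Let $\theta$ be the cyclotomic character divided by $\omega$. It has
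values in $1+p\Z_p$, so it factors through $G$. By Kummer theory,
$H^1(K',\Z/p^r(\theta))$ is the $\omega$-eigenspace of $L^*/L^{*p^r}$.
This maps onto the $\omega$-eigenspace of $L^*/L^{*p}$, which is
$H^1(K')$. These groups do not change when the absolute Galois group
of $K'$ is replaced by $\Gal(K(p)/K')$.
\end{proof}

From now on $K'=K$, so that $e=p-1$ and $e'=p$. Put
\[
\kk=\kappa^p,\qquad J=\{1,\,1+m,\,1+2m,\,\dots,\,p-m\}.
\]
Consider the de Rham complex of the polynomial ring $\kappa[z]$ over
$\kk$. We grade it by \emph{level}, giving level $1$ to $z$ and $dz$,
and level $0$ to $\kappa$ and $dt$. Define a finite-dimensional graded
$\kk$-algebra $W=\kk\oplus W_1\oplus W_2$ by
\[
W_1=\bigoplus_{j\in J}d(\kappa z^j),\qquad
W_2=\bigoplus_{j\in J}\kappa\,z^j\,dz\wedge dt .
\]
The product is the exterior product, with all terms of level greater
than $p$ discarded.

\begin{lemma}\label{L3.3}
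The algebra $H^*(G)$ is isomorphic to $\F_p\oplus W_1\oplus W_2$.
\end{lemma}

\begin{proof}
For $a\in\kappa$ let $\tilde a\in\cO_{K_0}$ be a lift. For $j\in J$
consider the maps
\begin{align*}
d(az^j)&\longmapsto\{E(\tilde a\varpi^j)\},\\
az^j\,dz\wedge dt&\longmapsto(j+1)^{-1}\{E(\tilde a\,t\,\varpi^{j+1}),t\}.
\end{align*}
We have $E(x+y)\equiv E(x)E(y)\pmod{\varpi^p}$ for
$x,y\in\varpi\cO_L$, and $v(p\varpi)=p$. So by (F1) these maps are
well defined and additive. By (F3) they give bijections
$W_q\to H^q(G)$ for $q=1,2$.

It is enough to compare products on monomials. If $a=c^pt^i$ and
$a'=c'^pt^{i'}$, then
\[
d(az^j)\wedge d(a'z^{j'})=(ji'-j'i)\,aa't^{-1}z^{j+j'-1}dz\wedge dt .
\]
This is sent to $\delta(x,y)\langle xy\rangle$, where $x$ and $y$ are
monomials lifting $a\varpi^j$ and $a'\varpi^{j'}$. That element equals
$\{E(xy),y\}$, and hence $\{E(x),E(y)\}$, because the terms with
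$l\ge1$ in Lemma~\ref{L2.3} have filtration greater than $p$.
\end{proof}

\begin{lemma}\label{L3.4}
We have $\cH_r(W)=0$ for $2\le r<n$, and $\dim_\kk\cH_n(W)\le1$.
\end{lemma}

\begin{proof}
Put $\ell=|J|$ and $P(\tau)=1-\ell p\,\tau+\ell p\,\tau^2$. Write
$h_X(\tau)$ for the Hilbert series of a graded space $X$, and let $U$
be the dual algebra of $W$. Both $W_1$ and $W_2$ have dimension
$\ell p$. Taking Euler characteristics of the Koszul complexes, we get
\begin{equation}\label{E3.5}
P(\tau)\,h_U(\tau)=1+\sum_{r\ge2}\dim\cH_r(W)\,\tau^r .
\end{equation}

To compute $h_U$ we extend scalars to an algebraic closure $\bar\kk$.
Then $\kappa$ becomes $\bar\kk[u]/(u^p)$, with $du=dt$. The space
$W_1$ has the basis $d(u^iz^j)$, and $W_2$ has the basis
$u^{s-1}z^jdz\wedge du$, where $j\in J$, $0\le i<p$ and $1\le s\le p$.
So $U$ has generators $x_{j,i}$ and relations
\[
r_{j,s}=\sum_{\substack{j_1+j_2=j+1\\ i_1+i_2=s}}
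(j_1i_2-j_2i_1)\,x_{j_1,i_1}x_{j_2,i_2}.
\]
Put $x=x_{1,0}$ and $y=x_{1,1}$. For $s<p$ we have
$r_{j,s}=s[x,x_{j,s}]+r'_{j,s}$, where $r'_{j,s}$ does not involve
$x$. The relations $r_{j,p}$ do not involve $x$ at all.

Let $B$ be the free algebra on two families of letters. The first
consists of the $x_{j,s}$ with $1\le s<p$, of degree $1$. The second
consists of symbols $\partial^ax_{j,0}$ with $j\ne1$ and $a\ge0$, of
degree $a+1$. Let $\partial$ be the derivation of $B$ that sends
$x_{j,s}$ to $-r'_{j,s}/s$ and $\partial^ax_{j,0}$ to
$\partial^{a+1}x_{j,0}$. The algebra defined by the relations
$r_{j,s}$ with $s<p$ is then the ring of differential polynomials
$B[x;\partial]$, in which $[x,b]=\partial b$. Hence
\[
U=(B/\mathfrak a)[x;\partial],\qquad h_U=h_{B/\mathfrak a}/(1-\tau),
\]
where $\mathfrak a$ is the ideal generated by the elements
$\partial^{a-1}r_{j,p}$ with $j\in J$ and $a\ge1$. These have degree
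$a+1$.

Order the words of each degree lexicographically, with $y$ the largest
letter. Let $N\subset B$ be the span of the words having at least two
letters different from $y$. We have $\partial y=0$, because
$r_{1,1}=[x,y]$. No relation contains the word $y^2$. It follows that
$\partial N\subset N$. Modulo $N$ we have
\[
r_{j,p}\equiv(p-1-j)[y,x_{j,p-1}],\qquad
\partial x_{j,s}\equiv-\frac{s-1-j}{s}\,[y,x_{j,s-1}]
\]
for $j+2\le s<p$. So if $a<p-j$, the element $\partial^{a-1}r_{j,p}$
is congruent modulo $N$ to a nonzero multiple of $\ad(y)^ax_{j,p-a}$.
Its leading word is then $y^ax_{j,p-a}$. The condition $a<p-j$ holds
for all pairs $(a,j)$ with $a\le m$, except for $(m,p-m)$.

Let $B'$ be the quotient of $B$ by the elements belonging to these
pairs. There are $\ell$ of them in each degree $2,\dots,n-1$, and
$\ell-1$ in degree $n$. Each leading word is a power of $y$ followed
by one other letter, and these last letters are distinct. So the
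leading words neither overlap nor contain one another. For such a set
of relations, $1/h_{B'}$ equals $1/h_B$ plus the generating function
of the relations \cite{ani}. Thus, modulo $\tau^{n+1}$,
\[
\frac1{h_{B'}}\equiv1-\ell(p-1)\tau-\frac{(\ell-1)\tau}{1-\tau}
+\frac{\ell\,\tau^2}{1-\tau}-\tau^n
\equiv\frac{P(\tau)-\tau^n}{1-\tau}.
\]
The algebra $B/\mathfrak a$ is a quotient of $B'$, and the two agree
in degrees less than $n$. Hence
$P\,h_U\equiv1+c\,\tau^n\pmod{\tau^{n+1}}$ with $c\le1$. Now compare
with \eqref{E3.5}.
\end{proof}

The remaining class is detected by a residue of iterated integrals in
the sense of Chen \cite{che}.

\begin{lemma}\label{L3.5}
We have $\cH_n(W)\ne0$.
\end{lemma}

\begin{proof}
The Koszul complex of $W$ is graded by level. By Euler's formula, a
closed $1$-form of level $j$ prime to $p$ is the differential of a
unique element of $\kappa z^j$.

For $h\in C_r$ of level less than $p$ we define a function $\int h$ of
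the same level, linearly in $h$ and by induction on $r$. Put
$\int1=1$. For $r\ge1$ write $h=\sum h_\alpha\otimes a_\alpha$ with
$h_\alpha\in C_{r-1}$ and $a_\alpha\in W_1$. The form
$\sum(\int h_\alpha)\,a_\alpha$ is closed. Indeed, the $a_\alpha$ are
closed, $h$ is killed by multiplying its last two factors, and in
these levels the product of $W$ is the exterior product. Let $\int h$
be the primitive of this form.

On the part of level $p$ of $C_{n-2}\otimes W_2$, let
$\rho(h\otimes w)$ be the class of the $2$-form $(\int h)\,w$ modulo
exact forms. Let $h\otimes a\in C_{n-1}\otimes W_1$ have level $p$.
Its image in $C_{n-2}\otimes W_2$ is
$\sum h_\alpha\otimes(a_\alpha\wedge a)$, and $\rho$ sends it to the
class of
\[
d\Big(\int h\Big)\wedge a=d\Big(\Big(\int h\Big)\,a\Big),
\]
which is zero. So $\rho$ is defined on the part of level $p$ of
$\cH_n(W)$.

Take $h=dz\otimes\cdots\otimes dz\in C_{n-2}$ and
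$w=t^{p-1}z^{p-m}dz\wedge dt$. Then
\[
\Big(\int h\Big)\,w=\frac{z^{p-1}t^{p-1}}{(n-2)!}\,dz\wedge dt .
\]
This form is not exact, since $z^{p-1}$ occurs in no derivative with
respect to $z$ and $t^{p-1}$ occurs in none with respect to $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part (1) is Lemma~\ref{L3.2}. Let $A=H^*(G)$. By Lemmas~\ref{L3.4},
\ref{L3.5} and \ref{L2.1}, we have $\Tor^W_{i,j}=0$ for $i<j<n$ and
$\Tor^W_{n-1,n}\cong\kk$. By Lemmas~\ref{L3.3} and \ref{L2.2} the same
holds for $A$, which proves (4).

Lemma~\ref{L2.1} now gives $\cH_i(A)=0$ for $2\le i<n$ and
$\cH_n(A)\cong\kk$. The field $\kk$ has countably infinite dimension
over $\F_p$. So (2) and (3) follow from Theorem~\ref{T2}.
\end{proof}

\section{Graded Lie Algebras}\label{S4}

In this section $p$ is any prime, $G=S/R$ is a minimal presentation of
a pro-$p$-group, and $A=H^*(G)$. Put $V=S/S^{(2)}=A_1^\vee$. Let $T$
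be the tensor algebra on $V$, and let $\Lie(V)\subset T$ be the free
Lie algebra.

We recall the setting of \cite[Section~4]{klm}, which is due to Lazard
\cite{laz} (see also \cite{lm}). Let $\fm$ be the maximal ideal of
$\Z_p[[S]]$. The associated graded ring is $T[\pi]$, where $\pi$ is
the initial form of $p$, and $S^{(n)}=S\cap(1+\fm^n)$. So
$s\mapsto s-1$ embeds $\gr(S)$ in $T[\pi]$. For odd $p$ the image is
$\Lie(V)[\pi]$.

Put $\fc_n=R^{(n-1,S)}/R^{(n,S)}$ and $\fc=\bigoplus_{n\ge2}\fc_n$.
Commutators and $p$-th powers make $\fc$ a Lie algebra over
$\F_p[\pi]$. Commutators with elements of $S$ make it a
$T[\pi]$-module, generated by $\fc_2=A_2^\vee$. The map
$\iota\colon\fc\to T[\pi]$ induced by $r\mapsto r-1$ is an
$\F_p[\pi]$-linear homomorphism of Lie algebras. It satisfies
\[
\iota(v\cdot c)=[v,\iota(c)],\qquad[c,c']=\iota(c)\cdot c'
\qquad(v\in V,\ c,c'\in\fc).
\]
Note that $D_1(G)=0$. If $D_{n-1}(G)=0$, then $D_n(G)$ is the kernel
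of $\iota$ on $\fc_n$.

Reduction modulo $\pi$ gives $\bar\iota\colon\bar\fc=\fc/\pi\fc\to T$.
Let $\fr$ be its image and $N$ its kernel. In degree two $\bar\iota$
is, up to sign, dual to the cup product \cite[Section~3.9]{nsw}. Since
$\fr$ is generated by $\fr_2$ under brackets with $V$, the quotient
$T/\fr T$ is the dual algebra $U$ of $A$. The dual of the complex
defining $\cH_n(A)$ is
\begin{equation}\label{E4.1}
U_{n-3}\otimes A_3^\vee\longrightarrow U_{n-2}\otimes A_2^\vee
\overset{d}{\longrightarrow}U_{n-1}\otimes V .
\end{equation}

\begin{lemma}\label{L4.1}
The Lie algebra homology $H_2(\fr)$ vanishes, and the natural map
$\fr/[\fr,\fr]\to T_+/\fr T_+=U\otimes V$ is injective.
\end{lemma}

\begin{proof}
Inverse limits of finite-dimensional spaces are exact. So we may
replace $V$ by a finite-dimensional quotient, with basis
$x_1,\dots,x_g$, and $\fr$ by its image.

We claim that $T$ is a free left module over the enveloping algebra of
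$\fr$. For odd $p$ this follows from the Poincar\'e--Birkhoff--Witt
theorem, because $\fr\subset\Lie(V)$. For $p=2$, the algebra $\fr$
lies in the Lie algebra $\fl$ spanned by $\Lie(V)_{\ge2}$ and the
squares $x_i^2$. Take these squares, together with a basis of
$\Lie(V)_{\ge2}$, as an ordered basis of $\fl$. By the same theorem
for $\Lie(V)$, the ordered monomials in this basis, multiplied on the
right by the elements $x_1^{\varepsilon_1}\cdots x_g^{\varepsilon_g}$
with $\varepsilon_i\in\{0,1\}$, form a basis of $T$. So $T$ is free
over the enveloping algebra of $\fl$, and hence over that of $\fr$.

It follows that $H_i(\fr)=\Tor_i^T(U,\F_p)$. Computing this with the
resolution $0\to T\otimes V\to T\to\F_p\to0$ gives both assertions.
\end{proof}

The quotient $\bar\fc^{\,\rm ab}=\bar\fc/[\bar\fc,\bar\fc]$ equals
$\bar\fc/\fr\bar\fc$, so it is a $U$-module generated by $A_2^\vee$.
Let $\psi\colon U\otimes A_2^\vee\to\bar\fc^{\,\rm ab}$ be the
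resulting surjection. Put $\Omega=\F_p[[G]]$, let $I$ be its
augmentation ideal, and let $M=R/R^p[R,R]$.

\begin{lemma}\label{L4.2}
The space $N$ maps isomorphically onto $\psi(\Ker d)$, and $\psi$
kills the image of $U\otimes A_3^\vee$. Hence $N_n$ is a quotient of
$\cH_n(A)^\vee$.
\end{lemma}

\begin{proof}
The identity $[c,c']=\iota(c)\cdot c'$ shows that $N$ is central in
$\bar\fc$. So there is an exact sequence
\[
H_2(\fr)\to N\to\bar\fc^{\,\rm ab}\to\fr/[\fr,\fr]\to0 .
\]
By Lemma~\ref{L4.1}, $N$ is the kernel of
$\bar\fc^{\,\rm ab}\to U\otimes V$. For $v\in V$ and $a\in\fr$ we have
$[v,a]\equiv va$ modulo $\fr T_+$. Hence the composite of this map
with $\psi$ is $\pm d$, which proves the first assertion.

As $\psi$ is $U$-linear, the second assertion need only be checked in
degree three. Since $[R,R]\subset R^{(3,S)}$, we have
$\bar\fc_3=IM/I^2M$. Put $X=M^\vee=H^1(R)$. Then
\[
\bar\fc_3^{\,\vee}=(X/X^G)^G=\Ker\big(H^1(G)\otimes X^G\to H^1(G,X)\big).
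\]
The differential $d_2$ of the Hochschild--Serre spectral sequence for
$G=S/R$ identifies $X^G$ with $A_2$ and $H^1(G,X)$ with $A_3$. Up to
sign it commutes with multiplication by $H^1(G)$. So
$\bar\fc_3^{\,\vee}$ is the kernel of $A_1\otimes A_2\to A_3$. Dually,
$\bar\fc_3$ is the cokernel of $A_3^\vee\to V\otimes A_2^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(a)}]
By induction on $n$ we may assume that $D_i(G)=0$ for $i<n$. Then
$\iota$ is injective in degrees less than $n$, and its kernel in
degree $n$ is $D_n(G)$.

Reduction modulo $\pi$ maps $D_n(G)$ to $N_n$. This map is injective.
Indeed, if $\iota(\pi c')=0$ with $c'\in\fc_{n-1}$, then
$\iota(c')=0$, and so $c'=0$. Lemma~\ref{L4.2} completes the proof.
\end{proof}

For part (b) we must show that nothing is lost in either of the two
steps $D_n(G)\hookrightarrow N_n$ and
$\cH_n(A)^\vee\twoheadrightarrow N_n$.

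\begin{lemma}\label{L4.3}
If $p$ is odd and $G$ satisfies formal Hilbert 90, then
$\fg=\Lie(V)[\pi]/\iota(\fc)$ has no $\pi$-torsion.
\end{lemma}

\begin{proof}
The connecting map $H^1(G)\to H^2(G)$ for $\Z/p^2(\theta)$ is zero.
Hence the Bockstein is $a\mapsto\epsilon\cup a$ on $H^1(G)$, for some
$\epsilon\in H^1(G)=V^\vee$. For $r\in\fc_2$ write $\iota(r)=q+\pi b$
with $q\in\Lie(V)_2$ and $b\in V$. Up to signs, $q$ is dual to the cup
product and $b$ is dual to the Bockstein \cite[Section~3.9]{nsw}.
After changing the sign of $\epsilon$ if necessary, we therefore have
$b=-(\epsilon\otimes1)q$ for all $r$. In particular $\epsilon(b)=0$.

Put $\bar\fg=\fg/\pi\fg=\Lie(V)/\fr$. Let $\eta$ be the derivation of
$\bar\fg$ which is multiplication by $i$ in degree $i$. Define an
$\F_p[\pi]$-linear homomorphism of Lie algebras
\[
\phi\colon\Lie(V)[\pi]\to(\bar\fg\rtimes\F_p\eta)[\pi],\qquad
\phi(v)=v+\pi\epsilon(v)\eta .
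\]
Then $\phi(q)=\pi(\epsilon\otimes1)q=-\pi b$ and $\phi(b)=b$. So
$\phi$ kills $\iota(\fc_2)$, which generates the ideal $\iota(\fc)$,
and $\phi$ factors through $\fg$.

The induced map on $\fg$ is injective modulo $\pi$, and its target has
no $\pi$-torsion. A nonzero element of least degree in its kernel
would be $\pi$ times an element of the kernel of smaller degree. So
the map is injective, and the lemma follows.
\end{proof}

\begin{lemma}\label{L4.4}
If $\cd G\le2$ and $\cH_i(A)=0$ for $2\le i<n$, then $\psi$ is
injective on $U_{n-2}\otimes A_2^\vee$.
\end{lemma}

\begin{proof}
There is an exact sequence
\[
0\to M\to\Omega\otimes V\to I\to0,
\]
and $M\cong\Omega\otimes A_2^\vee$ is free because $\cd G\le2$
\cite[Chapter~V]{nsw}. Filter $\Omega$ and $M$ by the powers of $I$.

We show by induction that $U_r\to\gr_r\Omega$ is bijective for $r<n$.
This is clear for $r\le1$. Assume it in degrees less than $r$. For
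$a\le r-2$, the map $\gr_aM\to\gr_{a+1}\Omega\otimes V$ is then $\pm d$.
It is injective, since $A_3=0$ and $\cH_{a+2}(A)=0$. Hence
$M\cap(I^{r-1}\otimes V)=I^{r-2}M$. So $\gr_r\Omega$ is the cokernel
of $U_{r-2}\otimes A_2^\vee\to U_{r-1}\otimes V$, which is $U_r$.

The projection $R\to M$ induces a map
$\bar\fc^{\,\rm ab}_n\to\gr_{n-2}M=\gr_{n-2}\Omega\otimes A_2^\vee$.
By what we have just shown, its composite with $\psi$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}{\rm(b)}]
Since $A_3=0$, the kernel of $d$ in \eqref{E4.1} is $\cH_n(A)^\vee$.
Lemmas~\ref{L4.2} and \ref{L4.4} give $N_n\cong\cH_n(A)^\vee$.

It remains to see that $D_n(G)\to N_n$ is onto. Let $c\in\fc_n$
represent an element of $N_n$. Then $\iota(c)=\pi y$ with
$y\in\Lie(V)[\pi]$. By Lemma~\ref{L4.3} we have $y=\iota(c')$ for some
$c'$. The element $c-\pi c'$ lies in $D_n(G)$ and has the same image
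in $N_n$ as $c$.
\end{proof}

Combining Theorem~\ref{T2} with Lemma~\ref{L2.1}, we obtain the
following criterion.

\begin{theorem}\label{T4.5}
If $H^*(G)$ is Koszul, then $G$ is quadratically defined. The converse
holds if $p$ is odd, $\cd G\le2$ and $G$ satisfies formal Hilbert 90.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{C3}]
By Theorem~\ref{T4.5} it suffices to know that $H^*(G_F(p))=k_*F$ is
Koszul. Positselski \cite{pos2} proved that the Milnor ring of a
global field modulo any prime is Koszul. This passes to algebraic
extensions, because $\Tor$ commutes with direct limits. If $G_F(p)$ is
finitely generated, then it is of elementary type
\cite[Theorem~1.3]{pst}, and groups of elementary type have Koszul
cohomology \cite[Theorem~A]{mpqt}.
\end{proof}

Our construction needs a divisor $m\ge3$ of $p-1$, so it says nothing
about the two smallest primes.

\begin{question}
For $p=2$ or $p=3$, is there a field $F$ such that $G_F(p)$ is
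Bloch--Kato but not quadratically defined?
\end{question}

For $p=2$ such a field would disprove Positselski's conjecture.

\end{document}
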